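\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\DD{\mathbb D}
\def\E{\mathcal E}
\def\la{\lambda}
\def\ka{\kappa}
\def\veps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Mass deformed ABJM model and tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ABJM matrix model with real masses $m_1,m_2$ has been conjectured
to undergo a large $N$ phase transition at $m_1m_2=\pi^2$.
We express its grand partition function bilinearly in two tau functions
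of lattice fermions, and determine the $N^{3/2}$ term of the free energy
on both sides of this curve, for every level and almost all masses.
The transition exists and is of second order.
Above it the limit is taken along an explicit sequence of ranks,
which attains the upper limit over all ranks.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ and $N$ be positive integers. Up to a phase, the sphere partition
function of the $U(N)_k\times U(N)_{-k}$ ABJM theory with masses
$m_1=\pi a$, $m_2=\pi b$ is \cite{KWY,MP,N1}
\begin{equation}\label{eq:Z}
\begin{split}
&Z(N)=\frac1{N!}\int_{\R^N}\prod_{j=1}^N\frac{V(\theta_j)\,d\theta_j}{2\pi}\;
\frac{\prod_{j<l}\bigl(2\sinh\frac{\theta_j-\theta_l}2\bigr)^2}
{\prod_{j,l}2\cosh\frac{\theta_j-\theta_l+\pi b}2},\\
&V(\theta)=\frac{e^{ika\theta/2}}{2\cosh(k\theta/2)}.
\end{split}
\end{equation}
The integral converges for $|\im a|,|\im b|<1$.
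For imaginary masses the integrand is positive, and one has the
$N^{3/2}$ law of M2-branes \cite{DMP,HKPT,JKPS}:
\begin{equation}\label{eq:32}
-\log Z(N)\sim\gamma\sqrt{(1+a^2)(1+b^2)}\;N^{3/2},\qquad
\gamma=\frac{\pi\sqrt{2k}}3 .
\end{equation}
The Fermi gas method refines this to an Airy function \cite{MP,N1}.

For real masses the integrand oscillates, and $Z(N)$ need not be positive.
For instance, when $k=1$,
\begin{equation}\label{eq:Z2}
Z(2)=\frac{\sin(\pi ab/2)}
{8\sinh\pi a\,\sinh\pi b\,\cosh(\pi a/2)\cosh(\pi b/2)}.
\end{equation}
Nosaka, Shimizu and Terashima \cite{NST} found that the saddle point
giving (\ref{eq:32}) breaks down at a finite mass.
Together with Honda \cite{HNST}, they argued from instanton exponents and
numerical data that a phase transition occurs at $ab=1$.
Nosaka \cite{N2} computed many exact values by means of conjectural
bilinear relations. He singled out ranks at which $Z(N)$ does not
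oscillate for large masses, and proposed the coefficient $\gamma(a+b)$
for $ab>1$. Since $(1+a^2)(1+b^2)=(a+b)^2+(1-ab)^2$, these proposals
combine, for $a,b>0$, into
\begin{equation}\label{eq:main}
-\log|Z(N)|\sim\gamma\,\Phi(a,b)\,N^{3/2},\qquad
\Phi=\sqrt{(a+b)^2+\max(1-ab,0)^2}.
\end{equation}
The function $\Phi$ is $C^1$, and its second derivative jumps across $ab=1$.
To our knowledge the evidence for the transition has so far been
heuristic or numerical. Recent work on the Airy formula such as
\cite{BG,H} concerns the expansion around (\ref{eq:32}), and the
transitions in \cite{AZ} belong to the 't Hooft limit rather than to fixed $k$.

In this paper we prove (\ref{eq:main}) for every $k$ in the following sense.
The upper bound on $|Z(N)|$ holds for all masses and ranks.
On each hyperbola $ab=c\ne1$ the matching lower bound holds outside
a set of Hausdorff dimension zero, along all $N$ if $c<1$, and along
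explicit {\em closed} ranks if $c>1$. These are the triangular numbers for
$k=1$ and the squares for $k=2$.
This establishes the existence, location and order of the transition.
We do not show that the exceptional set is empty, and for $c>1$ we have no
lower bound at the other ranks, where terms of equal size interfere
as in (\ref{eq:Z2}).

Our strategy has parallels in the work of Kuniba, Okado, Takagi and Yamada
on the tropical $R$ \cite{KOTY}. They solve a nonlinear system by vacuum
expectation values of free fermions. A reduction condition makes a full
cycle of shifts reproduce the group element with rescaled coefficients,
and one kind of tau function is written bilinearly in a second kind
(Lemmas 5.3, B.1 and B.2 there). Analogous steps occur here, although none of
their formulas applies directly. The generating function of (\ref{eq:Z})
is a soliton tau function, and integrality of $k$ is the reduction condition.
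It leads to a bilinear expression in two tau functions of $k$ component
lattice fermions.

In that expression the masses are coupled only through powers of
$e^{i\pi kab/2}$. These remain phases on the whole {\em complex} curve $ab=c$,
so we can use function theory on it. For $c<1$ the curve meets the region
where (\ref{eq:Z}) has a positive integrand, which forces (\ref{eq:32}).
For $c>1$ it does not, and far out on the curve a single fermion
configuration dominates.

Several ingredients are known from elsewhere.
Integrals of Cauchy type are treated as KP tau functions in \cite{KKN}.
Sums over vacua for sphere partition functions appear in \cite{GO},
and the vacua of this theory are counted in \cite{KK}.
Lemma \ref{lem:red} is a standard property of the quantum dilogarithm
\cite{FK}. Appendix \ref{sec:appA} adds error bounds to the continuum
calculation of \cite{HKPT,JKPS}.

The remaining sections run as follows.
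Section \ref{sec:tau} introduces the tau function.
Section \ref{sec:lat} derives the bilinear expression in
Theorem \ref{th:bilinear} and estimates its terms.
The cases $c<1$ and $c>1$ are treated in Sections \ref{sec:sub} and
\ref{sec:super}, and the conclusion is Theorem \ref{th:main}.
Appendix \ref{sec:appA} proves Lemma \ref{lem:imag}, and
Appendix \ref{sec:appB} contains two facts on holomorphic functions.

\section{Partition function as a tau function}\label{sec:tau}

We write $Z(N;a,b)$ when the masses need to be displayed.
It is even in $a$ and in $b$.
The letter $C$ denotes constants independent of $N$,
which may depend on $k$ and $c=ab$.

Set $\Xi(\ka)=\sum_{N\ge0}\ka^NZ(N)$ with $Z(0)=1$.
By the Cauchy determinant formula, $\Xi$ is the Fredholm determinant
$\det(1+\ka K)$ of
\begin{equation}\label{eq:K}
K(\theta,\theta')=\frac{V(\theta')}{4\pi\cosh\frac{\theta-\theta'+\pi b}2}.
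\end{equation}
In terms of free fermions with $\langle\psi(p)\psi^*(q)\rangle=q/(p-q)$,
Wick's theorem identifies it with the vacuum expectation value of
\[
\exp\Bigl(-\ka e^{\pi b/2}\int_\R\frac{d\theta}{2\pi}\,
V(\theta)\,\psi(e^{\theta+\pi b})\psi^*(-e^\theta)\Bigr).
\]

\begin{lemma}\label{lem:abs}
If $|\im a|,|\im b|<1$, then $|Z(N;a,b)|\le Z(N;i\im a,i\im b)$.
\end{lemma}

\begin{proof}
Fourier transformation of (\ref{eq:K}) and the Andr\'eief identity give
\[
Z(N)=\frac1{N!^2}\int_{\R^{2N}}\bigl|\det(e^{i\theta_j\xi_l})\bigr|^2
\prod_j V(\theta_j)\frac{e^{i\pi b\xi_j}}{2\cosh\pi\xi_j}
\frac{d\theta_jd\xi_j}{2\pi}.
\]
Take the absolute value of the integrand.
\end{proof}

This formula also shows the symmetry $a\leftrightarrow b$.
We need (\ref{eq:32}) with a uniform error term.

\begin{lemma}\label{lem:imag}
Let $\delta\ge N^{-1/2}$, and let $\alpha,\beta$ be real with
$|\alpha|,|\beta|\le1-\delta$. Then
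\[
\log Z(N;i\alpha,i\beta)=-\gamma\sqrt{(1-\alpha^2)(1-\beta^2)}\,N^{3/2}
+O(\delta^{-1}N\log N),
\]
where the implied constant depends only on $k$.
\end{lemma}
See Appendix \ref{sec:appA} for the proof.

\section{Reduction to lattice fermions}\label{sec:lat}

\subsection{Reduction condition}\label{subsec:red}

Put
\[
s=\pi(b+i),\qquad Q=(-1)^ke^{-\pi ka},\qquad
\omega_r=\frac{i\pi(2r+1)}k\quad(0\le r<k).
\]
The $\omega_r$ are the poles of $V$ in the strip
$\Sigma=\{0\le\im\theta\le2\pi\}$.
In this subsection we fix $N$, work modulo $\ka^{N+1}$, and assume
\begin{equation}\label{eq:small}
\re a>0,\quad|\im a|<1,\quad\im s>0,\quad|s|<\pi/(8kN).
\end{equation}
The functions below are holomorphic in a strip around $\R$ and decay
exponentially along it. By (\ref{eq:small}), the shifts by at most $2Ns$
that occur never carry a pole across $\partial\Sigma$.

Introduce the operators
\begin{align*}
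&(D\chi)(\theta)=\chi(\theta+2\pi i),\qquad
(T\chi)(\theta)=V(\theta+s)\chi(\theta+s),\\
&(P\chi)(\theta)=\int_\R\frac{i\,\chi(\theta')\,d\theta'}
{4\pi\sinh\frac{\theta-\theta'}2}\qquad(0<\im\theta<2\pi).
\end{align*}
The function $P\chi$ continues across $\partial\Sigma$.
By Fourier transformation, it is the only decaying solution of
$(1+D)\phi=\chi$ that is holomorphic on $\Sigma$.
The kernel of $PT$ is (\ref{eq:K}).

Let $h_n,e_n,s_\la$ be the complete, elementary and Schur functions
evaluated at $(1,Q,Q^2,\ldots)$. Set
\[
\E(x)=\prod_{j\ge0}\frac1{1+Q^jx}=\sum_{n\ge0}h_n(-x)^n,\qquad
\E=\E(\ka T),\quad\E'=\E(Q\ka T).
\]

\begin{lemma}[Reduction]\label{lem:red}
One has $DT=QTD$ and
\[
(1+D+\ka T)\,\E=\E'\,(1+D).
\]
\end{lemma}

\begin{proof}
Since $k$ is an integer, $V(\theta+2\pi i)=QV(\theta)$.
This is the first relation, and it implies $D\E=\E'D$.
Add $(1+\ka T)\E=\E'$.
\end{proof}

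Let $\mathcal M$ be the span of the functions
\[
\phi_{r,j}(\theta)=\frac1{2\sinh\frac{\theta-\omega_r+js}2}
\qquad(0\le r<k,\ j\ge1).
\]
It is annihilated by $1+D$. Suppose that the poles of $\phi$ in $\Sigma$
are simple and lie among the points $\omega_r-js$.
Let $\Pi\phi\in\mathcal M$ be the element with the same residues.
The uniqueness property of $P$ gives
\begin{equation}\label{eq:Pi}
P(1+D)\phi=\phi-\Pi\phi .
\end{equation}
Define $Y=\Pi\E$ on $\mathcal M$. It is invertible as a series in $\ka$.
The matrix element of $\Pi T^n$ from $\phi_{r',j'}$ to $\phi_{r,j}$
vanishes unless $j\le n$ or $j=j'+n$.
Hence only indices $j\le N$ contribute to $\det Y$
and to the traces $\tr$ over $\mathcal M$ below.

\begin{proposition}\label{pr:det}
$\Xi(\ka)=\det Y$.
\end{proposition}

\begin{proof}
Given $\chi$, set
\[
G\chi=\E\bigl(P\E'^{-1}\chi-Y^{-1}\Pi\E P\E'^{-1}\chi\bigr).
\]
It is holomorphic on $\Sigma$ because $\Pi G\chi=0$, and
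$(1+D+\ka T)G\chi=\chi$ by Lemma \ref{lem:red}.
Thus $G=(1+\ka PT)^{-1}P$ and $\ka\partial_\ka\log\Xi=\Tr(G\ka T)$,
where $\Tr$ is the integral of the kernel over the diagonal.
A factor $T$ may be moved cyclically under $\Tr$, since this only
translates the integration variable. The second part of $G$ has finite rank.
With $\Theta=\E'^{-1}\ka T\E=\ka T/(1+\ka T)$ we therefore have
\begin{equation}\label{eq:tr}
\ka\partial_\ka\log\Xi=\Tr(P\Theta)-\tr(Y^{-1}\Pi\E P\Theta).
\end{equation}

Write $\Theta=\sum_{n\ge1}t_nT^n$. The relation $\E(Qx)=(1+x)\E(x)$ shows that
\[
\Lambda:=\E^{-1}\ka\partial_\ka\E=\sum_{n\ge1}\frac{t_nT^n}{Q^n-1}.
\]
On $\mathcal M$ one has $(1+D)\Lambda=-\Theta$, hence
$-P\Theta=(1-\Pi)\Lambda$ by (\ref{eq:Pi}). So (\ref{eq:tr}) becomes
\[
\ka\partial_\ka\log\Xi=\Tr(P\Theta)-\tr(\Pi\Lambda)
+\tr(Y^{-1}\ka\partial_\ka Y).
\]
Let $\varrho_n$ be the sum of the residues of
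$V(\theta+s)\cdots V(\theta+ns)$ in $\Sigma$.
The integral of this product over $\R$ is $2\pi i\varrho_n/(1-Q^n)$. Hence
\[
\Tr(PT^n)=\frac{\varrho_n}{(Q^n-1)\,2\sinh(ns/2)},\qquad
\tr(\Pi T^n)=\frac{\varrho_n}{2\sinh(ns/2)}.
\]
The first two terms cancel. As $\Xi=\det Y=1$ at $\ka=0$, the claim follows.
\end{proof}

\subsection{Two kinds of tau functions}

A {\em site} is a pair $(r,\ell)$ with $0\le r<k$ and $\ell\in\Z$.
We call $r$ its {\em color}, and identify the site with the point
$\omega_r+\ell s$. For $j\ge1$ and $m\ge0$ put
\[
A(r,-j)=\prod_{l=1}^{j-1}V(\omega_r-ls),\qquad
A(r,m)=\bigl(\Res_{\omega_r}V\bigr)\prod_{l=1}^mV(\omega_r+ls).
\]
Define $kn\times kn$ matrices with rows $y=(r,-j)$, $1\le j\le n$,
and columns $z=(r',m)$, $0\le m<n$, by
\[
X_1(y,z)=\delta_{rr'}(-1)^{m+1}s_{(m+1,1^{j-1})},\qquad
X_2(y,z)=\frac{\ka^{m+j}A(y)A(z)}{2\sinh\frac{z-y}2}.
\]
The columns of $(1\,|\,X_1)$ and $(1\,|\,X_2)$ are labeled by the sites with
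$-n\le\ell<n$. For a set $S$ of $kn$ such sites, let $f_1(S)$ and $f_2(S)$
be the corresponding maximal minors. These are our tau functions of the
second kind, and their bilinear equations are the Pl\"ucker relations.

We regard the sites of $S$, and all those with $\ell<-n$, as occupied.
Let $I$ be the set of occupied sites with $\ell\ge0$ and $J$ that of empty
sites with $\ell<0$. Assign the charge $e(z)=1$ on $I$ and $e(z)=-1$ on $J$.
The Cauchy formula gives
\begin{equation}\label{eq:f2}
f_2(S)=\pm\prod_{z=(r,\ell)\in I\cup J}\ka^{|\ell|}A(z)
\prod_{\{z,z'\}\subset I\cup J}
\Bigl(2\sinh\frac{z-z'}2\Bigr)^{e(z)e(z')}.
\end{equation}
On the other hand $f_1(S)=0$ unless every color is neutral.
In that case the occupied sites are $(r,\la^r_u-u)$, $u\ge1$, for a
$k$-tuple of partitions $\la=(\la^0,\ldots,\la^{k-1})$, and
$f_1(S)=\pm\prod_rs_{\la^r}$ by the Giambelli formula. We write
$f_1(S)f_2(S)=\ka^{|\la|}W(\la)$.

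\begin{theorem}[Bilinear expression]\label{th:bilinear}
Modulo $\ka^{n+1}$, the function $\Xi$ equals
\[
\Xi_n:=\det(1+X_1\,{}^tX_2)=\sum_Sf_1(S)f_2(S).
\]
Thus $Z(N)=\sum_{|\la|=N}W(\la)$. This continues $Z(N)$ meromorphically to
$(a,b)\in\C^2$, without poles in $\re a,\re b>0$.
\end{theorem}

\begin{proof}
It suffices to work under (\ref{eq:small}) with $N=n$.
Taking the residue of $\E\phi_{r',j'}$ at $\omega_r-js$, we find the
matrix element of $Y$:
\[
\delta_{rr'}(-\ka)^{j-j'}h_{j-j'}\frac{A(r,-j)}{A(r,-j')}
+\sum_{m\ge0}\frac{(-\ka)^{m+j}h_{m+j}A(r,-j)A(r,m)}
{2\sinh\frac{\omega_r-\omega_{r'}+(m+j')s}2}.
\]
Conjugate by the diagonal matrix $\ka^jA(r,-j)$, and multiply on the left by
the unitriangular matrix $(\delta_{rr'}e_{j-j'})$.
The first term becomes the identity. The second becomes $X_1\,{}^tX_2$, owing to
\[
\sum_{l=0}^{j-1}(-1)^le_lh_{m+j-l}=(-1)^{j-1}s_{(m+1,1^{j-1})}
\]
\cite[I.3]{M}. Apply Proposition \ref{pr:det} and the Cauchy--Binet formula.
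\end{proof}

For $k=1$ and $N=2$ the two terms of this sum reproduce (\ref{eq:Z2}).

\subsection{Size of the terms}

Number rows $u$ and columns $v$ from $0$. A box $(u,v)$ of color $r$ has
content $x=v-u$, and we define its {\em level} by
\[
\veps=r+\tfrac12+\tfrac k2(u+v).
\]
Over all colors, the boxes of content $x$ in the quadrant have the levels
$m+\frac12+\frac k2|x|$, once for each $m\ge0$.
Let $d_x$ be the number of boxes of content $x$ in $\la$, and put
\[
H_1(\la)=\sum_{\square\in\la}\veps(\square),\qquad
H_2(\la)=\frac12\sum_x(d_x^2+k|x|d_x).
\]
The $x$-th summand of $H_2$ is the sum of the $d_x$ lowest levels of content $x$.
So each of $H_1,H_2$ is the total level of some set of $|\la|$ boxes.
There are $2t^2/k+O(t)$ boxes of level below $t$.
If $E_N$ denotes the sum of the $N$ lowest levels, it follows that
\begin{equation}\label{eq:EN}
H_1(\la),H_2(\la)\ge E_{|\la|},\qquad \pi E_N=\gamma N^{3/2}+O(N).
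\end{equation}

Set $\langle z\rangle=|2\sinh(z/2)|e^{-|\re z|/2}$. It satisfies
$|\langle z\rangle-1|\le e^{-|\re z|}$.

\begin{lemma}\label{lem:W}
Suppose that $\re a,\re b>0$ and that $ab$ is real. Then
\[
|W(\la)|=e^{-\pi H_1\re a-\pi H_2\re b}\,R_1R_2,
\]
where $R_1=\prod_{\square\in\la}|1-Q^{\mathrm{hook}(\square)}|^{-1}$ and
\[
R_2=k^{-|I|}\prod_{x\ne0}\langle kxs\rangle^{-d_x}
\prod_{\{z,z'\}\subset I\cup J}\langle z-z'\rangle^{e(z)e(z')}.
\]
\end{lemma}

\begin{proof}
The product of the $A(z)$ in (\ref{eq:f2}) has one factor for each box:
$V(\omega_r+xs)$ if $x\ne0$, and $\Res_{\omega_r}V$ if $x=0$.
Up to a fourth root of unity it is
\[
e^{i\pi kabx/2}\,e^{-\pi a(r+1/2+kx/2)}
\]
divided by $2\sinh(kxs/2)$ or by $k$, respectively.
The first exponential has modulus one. By \cite[I.3]{M},
$s_\la=\prod_\square Q^{u}/(1-Q^{\mathrm{hook}(\square)})$.
Since $ku+kx/2=k(u+v)/2$, this gives $H_1$ and $R_1$.
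For the rest use
$-\sum_{\{z,z'\}}e(z)e(z')|\ell-\ell'|=\sum_xd_x^2$,
which holds because $d_x$ is the total charge on $\ell\ge x$.
\end{proof}

\begin{proposition}[Upper bound]\label{pr:upper}
Under the assumptions of Lemma \ref{lem:W},
\[
\log|Z(N)|\le-\pi E_N\re(a+b)
+CN\log\Bigl(2+\frac1{\re a}+\frac1{\re b}\Bigr).
\]
\end{proposition}

\begin{proof}
There are at most $C^N$ tuples. As $|I|=|J|\le\sqrt{kN}$, the product
$R_1R_2$ has $O(N)$ factors. Those in the numerator are at most $2$.
Those in the denominator are at least $1-e^{-\pi\re a}$ or $1-e^{-\pi\re b}$.
Now use (\ref{eq:EN}).
\end{proof}

\section{Subcritical masses}\label{sec:sub}

Fix $0<c<1$. We regard $a$ as a complex variable and put
$b=c/a$, $\sigma=a+b$. The real parts of $a,b,\sigma$ have the same sign. Let
\[
\Omega=\C\setminus\{iy\mid y\in\R,\ |y|\le c\text{ or }|y|\ge1\}.
\]
This domain is connected precisely because $c<1$.
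The function $Z(N;a,c/a)$ is holomorphic on it, by Theorem \ref{th:bilinear}
and evenness off the imaginary axis, and by (\ref{eq:Z}) near that axis.
So is the principal branch of
\[
\Phi=\sqrt{\sigma^2+(1-c)^2}=\sqrt{(1+a^2)(1+b^2)}.
\]
Set $F_N=Z(N)e^{\gamma\Phi N^{3/2}}$.

\begin{proposition}\label{pr:sub}
On each compact subset of $\Omega$, $\log|F_N|\le CN^{4/3}\log N$.
\end{proposition}

\begin{proof}
By evenness we may assume $\re\sigma\ge0$. Let $N$ be large and $\delta=N^{-1/3}$.

{\em Step 1}. Suppose $\re\sigma\le\delta$ and $|\im\sigma|\le1-c-\delta$.
Put $\alpha=\im a$, $\beta=\im b$. From $-\alpha\beta=c-\re a\re b$
they have opposite signs and $|\alpha\beta|\le c$.
Together with $|\alpha+\beta|\le1-c-\delta$, this gives
$|\alpha|,|\beta|\le1-\delta/3$. Moreover
$\Phi^2=(1-\alpha^2)(1-\beta^2)+O(\delta)$.
Lemmas \ref{lem:abs} and \ref{lem:imag} yield
\[
\log|F_N|\le C(\delta^{1/2}N^{3/2}+\delta^{-1}N\log N)\le CN^{4/3}\log N.
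\]

{\em Step 2}. Suppose $\re\sigma\ge\delta$. One has
$1/\re a=(1+|b|^2/c)/\re\sigma\le C|\sigma+1|^2/\delta$, and likewise for $b$.
By Proposition \ref{pr:upper} and (\ref{eq:EN}), for a suitable constant $C_0$,
\begin{equation}\label{eq:uN}
\begin{split}
u_N&:=\log|F_N|-C_0N(\re\sigma+\log|\sigma+1|)\\
&\le\gamma N^{3/2}\re(\Phi-\sigma)+CN\log N.
\end{split}
\end{equation}
Since $\Phi-\sigma$ is bounded, $u_N$ is subharmonic and bounded above in
this region. Consider its boundary $\re\sigma=\delta$.
Where $|\im\sigma|\le1-c-\delta$, Step 1 applies.
Elsewhere $\sigma$ is within $2\delta$ of the rays on which $\Phi$ is
imaginary. There $\re\Phi\le C\delta^{1/2}$, and we use (\ref{eq:uN}).
Thus $u_N\le CN^{4/3}\log N$ on the boundary, apart from the two points
$a=0,\infty$. By the Phragm\'en--Lindel\"of principle it holds inside as well.

For large $N$ the two steps cover any given compact subset of $\Omega$.
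\end{proof}

\begin{theorem}[Subcritical free energy]\label{th:sub}
Let $0<c<1$ and $b=c/a$. For all $a>0$ outside a set of Hausdorff
dimension zero,
\[
\log|Z(N)|=-\gamma\sqrt{(1+a^2)(1+b^2)}\,N^{3/2}+O(N^{4/3}\log^3N).
\]
\end{theorem}

\begin{proof}
At $a=i\sqrt c\in\Omega$, Lemma \ref{lem:imag} gives $\log|F_N|\ge-CN\log N$.
Join this point to a given $a_*>0$ by a fixed chain of discs in $\Omega$.
By Proposition \ref{pr:sub} and Lemma \ref{lem:chain}, the supremum of
$\log|F_N|$ on a small disc around $a_*$ is at least $-CN^{4/3}\log N$.
Apply Lemma \ref{lem:cartan}, and cover $(0,\infty)$ by countably many such discs.
\end{proof}

\section{Supercritical masses}\label{sec:super}

Fix $c>1$ and put $b=c/a$. Until the proof of Theorem \ref{th:super},
the mass $a$ is real and large. Constants do not depend on $a$.

\subsection{Change of vacuum}

Choose $\nu>k$ with $\nu\in\Z$ if $k$ is even, and
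$\nu\in\frac14+\frac12\Z$ if $k$ is odd.
It lies midway between two consecutive levels.
Let $\la_0$ consist of all the boxes of level below $\nu$.
We call $N=|\la_0|$ a {\em closed} rank. Then $H_1(\la_0)=H_2(\la_0)=E_N$,
and the ratio of consecutive closed ranks tends to one. Put
\[
y_r=\frac{2\nu-2r-1}k,\qquad n_r=\lceil y_r\rceil,\qquad
\eta_r=\frac k2\operatorname{dist}(y_r,\Z)\ge\frac14 .
\]
The partition $\la_0^r$ is the staircase with $n_r$ rows, and every box of
color $r$ satisfies $|\veps-\nu|\ge\eta_r$.

Let $S_0$ be the corresponding set of sites, with $n\ge N$, and take
\begin{equation}\label{eq:circle}
|\ka|=e^{\pi(a+b)\nu}.
\end{equation}
For $p\in S_0$ and $q\notin S_0$, let $S_{pq}$ be obtained by moving the
particle from $p$ to $q$. Set
\[
t(p,q)=\left|\frac{f_1(S_{pq})f_2(S_{pq})}{f_1(S_0)f_2(S_0)}\right|.
\]
It vanishes unless $p$ and $q$ have the same color.
The next lemma says that these single moves control the entire sum.

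\begin{lemma}\label{lem:vac}
One has $\Xi_n=\ka^NW(\la_0)\det(1+M)$, where $M$ is indexed by $S_0$ and
\[
|M_{pp'}|\le\sum_{q\notin S_0}t(p,q)
\left|\frac{\sinh\frac{q-p}2}{\sinh\frac{q-p'}2}\right|.
\]
\end{lemma}

\begin{proof}
For $j=1,2$, multiply $(1\,|\,X_j)$ by the inverse of its submatrix with
columns $S_0$. By Cramer's rule the remaining entries become
$X_j'(p,q)=\pm f_j(S_{pq})/f_j(S_0)$, and
$\Xi_n=f_1(S_0)f_2(S_0)\det(1+X_1'\,{}^tX_2')$.
By (\ref{eq:f2}), $|X_2'(p,q)|$ has the form
$g(p)g'(q)/|\sinh\frac{q-p}2|$ with $g,g'>0$.
Conjugate $X_1'\,{}^tX_2'$ by the diagonal matrix $g$.
\end{proof}

\subsection{Single moves}

\begin{lemma}\label{lem:move}
Let $p=(r,\ell)\in S_0$, $q=(r,\ell')\notin S_0$ and $\Delta=|\ell-\ell'|$. Then
\[
\log t(p,q)\le-\pi\eta_r\Bigl(a\Delta-\frac1b\Bigr)+C\Delta\log a .
\]
\end{lemma}

\begin{proof}
{\em Step 1}. We use Lemma \ref{lem:W}.
The move adds or removes $\Delta$ boxes of color $r$.
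Hence $H_1-\nu|\la|$ increases by at least $\eta_r\Delta$.
The quantity $H_2-\nu|\la|$ does not decrease, because $\la_0$ minimizes it.
The factor $R_1$ is multiplied by the product of
$|1-Q^{|\ell'-m|}|/|1-Q^{|\ell-m|}|$ over the other occupied sites $(r,m)$,
which is bounded.

Next, $\prod_{r'}\langle\omega_r-\omega_{r'}+ls\rangle=\langle kls\rangle$
for $l\ne0$, and $\prod_{r'\ne r}\langle\omega_r-\omega_{r'}\rangle=k$.
So $R_2$ is the product of $\langle z-z'\rangle$ over all pairs of occupied
sites, divided by the same product for the empty tuple, after common
factors are canceled. The move therefore changes $\log R_2$ by
\[
L=\sum_{z\ne p}\bigl(\log\langle z-q\rangle-\log\langle z-p\rangle\bigr),
\]
where $z$ runs over all the occupied sites of $\la_0$. It remains to show
\begin{equation}\label{eq:L}
L\le\pi\eta_r/b+C\Delta\log a.
\end{equation}

{\em Step 2}. The occupied sites of color $r'$ form a {\em long ray}
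$\ell=n_{r'}-1,n_{r'}-3,\ldots$ and a {\em short ray}
$\ell=-n_{r'}-2,-n_{r'}-4,\ldots$.
Along a ray the real parts have spacing $2\pi b$.
The imaginary parts are constant modulo $2\pi$, equal to
\[
\varphi_{r'}=2\pi\nu/k-\pi\{y_{r'}\}
\]
on the long ray and to $\varphi_{r'}+\pi$ on the short one.
Here $\{\cdot\}$ is the fractional part.

The function $x\mapsto\log\langle x+i\varphi\rangle$ has at most four
intervals of monotonicity, and lies between $\log(1\mp e^{-|x|})$.
Distinct sites satisfy $\langle z-z'\rangle\ge b/C$.
So for a site $y$ and a ray with imaginary part $\varphi$ ending at real
part $x_0$, comparison with the integral gives
\[
\sum_{z\in\text{ray},\,z\ne y}\log\langle z-y\rangle
=\frac1{2\pi b}\int_{-\infty}^{x_0-\re y}
\log\langle x+i(\varphi-\im y)\rangle\,dx+O(\log a).
\]
Omitting one term costs $O(\log a)$, and moving the upper limit by
$O(b\Delta)$ costs $O(\Delta\log a)$.
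Within this error we may replace $\re q$ by $\re p$.
As $|n_{r'}-n_0|\le2$, we may also let all long rays end at $\pi bn_0$ and
all short rays at $-\pi bn_0$.

If $\Delta$ is even, then $\im q\equiv\im p$ modulo $2\pi$, and
$L=O(\Delta\log a)$. Let $\Delta$ be odd, so that $\im q\equiv\im p+\pi$.
The difference of the integrands is $\Gamma(x,\varphi-\im p)$, where
\[
\Gamma(x,\varphi)=\log\Bigl|\coth\frac{x+i\varphi}2\Bigr|.
\]
This function is even in $\varphi$, changes sign under
$\varphi\to\varphi+\pi$, and satisfies $|\Gamma(x,\varphi)|\le\Gamma(x,0)$.
Each short ray thus cancels the corresponding part of its long ray.
Since $\im p\equiv\varphi_r$ modulo $\pi$, we obtain
\begin{equation}\label{eq:L2}
L\le\frac1{2\pi b}\int_\R
\Bigl|\sum_{r'}\Gamma(x,\varphi_{r'}-\varphi_r)\Bigr|dx+C\Delta\log a .
\end{equation}

{\em Step 3}. Let $k'=k$ for odd $k$ and $k'=k/2$ for even $k$.
The numbers $\{y_{r'}\}$ are $(2j-1)/(2k')$, $1\le j\le k'$,
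each taken $k/k'$ times. Suppose that $\{y_r\}$ is the $j$-th of these values
counted from the nearer end. Then $4\eta_r=(2j-1)k/k'$, and the sum in
(\ref{eq:L2}) equals
\[
\frac k{k'}\sum_{l=1-j}^{k'-j}\Gamma(x,\pi l/k').
\]
The terms with $j\le l\le k'-j$ cancel under $l\leftrightarrow k'-l$,
leaving $2j-1$ terms. So the absolute value is at most $4\eta_r\Gamma(x,0)$.
Finally $\int_\R\Gamma(x,0)\,dx=\pi^2/2$, which proves (\ref{eq:L}).
\end{proof}

For $\Delta=1$ the leading term in Lemma \ref{lem:move} is negative
exactly when $ab>1$.

\begin{proposition}[Dominant term]\label{pr:dom}
Let $a=\log^2N$. As $N\to\infty$ through closed ranks,
$Z(N)=W(\la_0)(1+o(1))$.
\end{proposition}

\begin{proof}
One has $\eta_r(a\Delta-1/b)\ge\frac14(1-1/c)a\Delta$.
Also $|\sinh\frac{q-p}2|\le e^{\pi b\Delta/2}$ and
$\sum_{p'}|\sinh\frac{q-p'}2|^{-1}\le Ca^2$.
By Lemmas \ref{lem:vac} and \ref{lem:move}, there are $a_0,\delta_0>0$
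depending only on $k$ and $c$ such that
\[
\sum_{p'}|M_{pp'}|\le e^{-\delta_0a}\qquad(a\ge a_0).
\]
The eigenvalues of $M$ obey the same bound. Take $n=N$, so that $M$ has size $kN$.
For $a=\log^2N$ we get $\det(1+M)=1+o(1)$ uniformly on the circle
(\ref{eq:circle}). By Theorem \ref{th:bilinear}, $Z(N)$ is the mean of
$\ka^{-N}\Xi_N$ over this circle.
\end{proof}

\begin{theorem}[Supercritical free energy]\label{th:super}
Let $c>1$ and $b=c/a$. For all $a>0$ outside a set of Hausdorff dimension
zero, as $N\to\infty$ through closed ranks,
\[
\log|Z(N)|=-\gamma(a+b)N^{3/2}+O(N\log^CN).
\]
\end{theorem}

\begin{proof}
The function $F_N(a)=Z(N;a,c/a)e^{\pi(a+c/a)E_N}$ is holomorphic in $\re a>0$.
At $a=\log^2N$ we have $|F_N|=R_1R_2(1+o(1))$ by Proposition \ref{pr:dom}.
This product has $O(N)$ factors, each between $b/C$ and $C/b$.
Hence $\log|F_N|\ge-CN\log N$ there.

Fix $a_*>0$. By Proposition \ref{pr:upper}, $\log|F_N|\le CN\log N$ on all
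the discs $|a-z|<z/2$ with $a_*\le z\le\log^2N$.
Apply Lemma \ref{lem:chain} with $\varrho=z/8$ repeatedly, moving the center
from $\log^2N$ to $a_*$ in $O(\log\log N)$ steps.
Each step loses a constant factor. So the supremum of $\log|F_N|$ on
$|a-a_*|\le a_*/8$ is at least $-N\log^CN$ for large $N$.
Lemma \ref{lem:cartan} and (\ref{eq:EN}) complete the proof.
\end{proof}

\section{Phase transition}\label{sec:pt}

Let $\Phi$ be as in (\ref{eq:main}). Collecting the results, we arrive at

\begin{theorem}[Free energy]\label{th:main}
Let $k$ be any positive integer.
\begin{enumerate}
\item For all $a,b>0$,
\[
\log|Z(N)|\le-\gamma\Phi(a,b)N^{3/2}+O(N^{4/3}\log N).
\]
\item For each positive $c\ne1$, and all $(a,b)$ on $ab=c$, $a>0$, outside
a set of Hausdorff dimension zero,
\[
\log|Z(N)|=-\gamma\Phi(a,b)N^{3/2}+O(N^{4/3}\log^3N).
\]
Here $N$ runs over all ranks if $c<1$ and over the closed ranks if $c>1$.
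\item For the masses in {\rm(2)}, hence for almost all $a,b>0$,
\begin{align*}
&\limsup_{N\to\infty}N^{-3/2}\log|Z(N)|=-\gamma\Phi(a,b),\\
&\lim_{\mu\to\infty}\mu^{-3}\log\max_{|\ka|=e^\mu}|\Xi(\ka)|
=\frac2{3\pi^2k\,\Phi(a,b)^2}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{pr:upper} and \ref{pr:sub}, and
part (2) from Theorems \ref{th:sub} and \ref{th:super}.
They imply the first formula in (3). For the second, the maximum of $|\Xi|$
lies between $\max_Ne^{\mu N}|Z(N)|$ and $\sum_Ne^{\mu N}|Z(N)|$.
There is a closed rank $N\sim(2\mu/3\gamma\Phi)^2$.
So both logarithms are asymptotic to
$\max_{x>0}(\mu x-\gamma\Phi x^{3/2})=4\mu^3/(27\gamma^2\Phi^2)$.
\end{proof}

\begin{remark}
Along the closed ranks, the zeros of $Z(N)$ in $\C^2$ accumulate at every
point of the critical curve $ab=1$, $a>0$.
Indeed, suppose a small ball around such a point were free of zeros for
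infinitely many closed $N$. The functions $N^{-3/2}\log|Z(N)|$ would be
pluriharmonic there, and uniformly bounded above by Lemmas \ref{lem:abs} and
\ref{lem:imag}. A subsequence would converge to a real analytic function
equal to $-\gamma\Phi$ at almost every real point. But $\Phi$ is not $C^2$.
\end{remark}

\appendix
\section{Imaginary masses}\label{sec:appA}

Here we establish Lemma \ref{lem:imag}. For $a=i\alpha$ and $b=i\beta$,
\[
Z(N)=\frac{(4\pi\cos\frac{\pi\beta}2)^{-N}}{N!}
\int\prod_jV(\theta_j)\,
\exp\Bigl(-\sum_{j<l}w_0(\theta_j-\theta_l)\Bigr)d^N\theta,
\]
where for $0\le\epsilon<\pi\delta$ we set
\[
w_\epsilon(\theta)=\log\frac{\cosh\theta+\cos\pi\beta}{\cosh\theta-\cos\epsilon}
=\int_{\pi|\beta|}^{\pi-\epsilon}\frac{\sin y\,dy}{\cosh\theta+\cos y}.
\]
The prefactor is $e^{O(N\log N)}$. The last integrand has the Fourier
transform $2\pi\sinh(y\xi)/\sinh(\pi\xi)>0$.
So $w_\epsilon$ is positive definite, $0\le w_\epsilon\le w_0$, and
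\[
\int w_\epsilon=\bar w+O(\epsilon),\qquad
\bar w=\pi^2(1-\beta^2),\qquad \int|\theta|w_\epsilon\le C.
\]
With $U(\theta)=\frac k2(|\theta|+\alpha\theta)$ one has
$\frac12e^{-U}\le V\le e^{-U}$.
Define $\rho=\max(\mu-U,0)/\bar w$, with $\mu$ fixed by $\int\rho=N$. Then
\[
N=\frac{2\mu^2}{\pi^2k(1-\alpha^2)(1-\beta^2)},\qquad
\int U\rho=\frac{\bar w}2\int\rho^2=\frac{\mu N}3 .
\]
The leading term in Lemma \ref{lem:imag} is $-\frac23\mu N$.
As $\rho$ has Lipschitz constant $O(1/\delta)$, we have
$w_\epsilon*\rho=\bar w\rho+O(1/\delta)$ for $\epsilon=0$ and $\epsilon=1/N$.

Jensen's inequality, with the $\theta_j$ independent of density $\rho/N$, gives
\[
\log Z(N)\ge-\int U\rho-\frac12\int\rho\,(w_0*\rho)-CN\log N,
\]
which is the lower bound. For the upper bound take $\epsilon=1/N$.
Positive definiteness, applied to the difference between $\rho$ and the sum
of unit masses at the $\theta_j$, gives
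\[
\sum_{j<l}w_0(\theta_j-\theta_l)\ge\sum_j(w_\epsilon*\rho)(\theta_j)
-\frac12\int\rho\,(w_\epsilon*\rho)-\frac N2w_\epsilon(0).
\]
Here $w_\epsilon(0)=O(\log N)$. Finally $U+\bar w\rho=\max(U,\mu)$ and
$\int e^{-\max(U,\mu)}\le Ce^{-\mu}(1+\mu)/\delta$. Hence
$\log Z(N)\le-\mu N+\frac13\mu N+C\delta^{-1}N\log N$. \qed

\section{Lower bounds for holomorphic functions}\label{sec:appB}

Both facts are standard. We write $\DD(z,\varrho)$ for the disc of center $z$
and radius $\varrho$.

\begin{lemma}\label{lem:chain}
Let $u\le0$ be subharmonic on $\DD(z,4\varrho)$, and let $|z'-z|\le\varrho$. Then
\[
\sup_{\DD(z',\varrho/2)}u\ge5\sup_{\DD(z,\varrho)}u.
\]
\end{lemma}

\begin{proof}
Apply the three circles theorem around $z'$ with radii
$\varrho/2,2\varrho,3\varrho$. The middle disc contains $\DD(z,\varrho)$,
and $\log6/\log\frac32<5$.
\end{proof}

In the text this is applied to $\log|F_N|$ minus its upper bound.

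\begin{lemma}\label{lem:cartan}
Let $N$ run over an infinite set of positive integers, and let $1\le M_N\le N^2$.
Suppose $F_N$ is holomorphic with $\log|F_N|\le M_N$ on $\DD(z,4\varrho)$, and
$\sup_{\DD(z,\varrho)}\log|F_N|\ge-M_N$.
Then $\log|F_N|=O(M_N\log^2N)$ at every point of $\DD(z,\varrho)$ outside a
set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
By the Poisson--Jensen formula, $F_N$ has $O(M_N)$ zeros in $\DD(z,3\varrho)$.
Let $B_N$ be their Blaschke product for this disc.
The function $M_N-\log|F_N/B_N|$ is nonnegative and harmonic, with infimum at
most $2M_N$ on $\DD(z,\varrho)$. By Harnack's inequality it is $O(M_N)$ there.
So the estimate holds at distance at least $e^{-\log^2N}$ from the zeros.
Since $\sum_NM_Ne^{-t\log^2N}<\infty$ for every $t>0$, the points that lie
closer for infinitely many $N$ form a set of dimension zero.
\end{proof}

\end{document}
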